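\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\MM}{\mathcal M}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Ss}{\mathcal S}
\newcommand{\he}{\mathfrak h}
\newcommand{\bb}{\mathfrak b}
\newcommand{\uu}{\mathfrak u}
\newcommand{\ttt}{\mathfrak t}
\newcommand{\MU}{\mathit{MU}}
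\newcommand{\Ell}{\mathcal{E}\mathit{ll}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\tp}{\mathrm{top}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Symp}{Sp}

\title{Spectrum of equivariant cobordism as a fixed point scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14L30, 55N91, 55N22, 55N34}
\keywords{Fixed point scheme, equivariant cobordism, Kostant section, elliptic cohomology}

\begin{document}

\begin{abstract}
Hausel and Rychlewicz realised the spectrum of the complex equivariant cohomology of a regular action as the zero scheme of a vector field. We extend their theorem to equivariant complex cobordism with integral coefficients, and hence to all complex oriented theories. The vector field is replaced by an action of the Cartier dual of a one-dimensional group. With derived fixed points, regularity can be weakened to finiteness of the torus-fixed locus. We give a necessary and sufficient condition for a Kostant section to exist in a given theory, and we obtain the elliptic analogue of the zero scheme.
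\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let a principally paired complex group $H$, for instance a parabolic subgroup of a reductive group, act on a smooth projective variety $X$ so that the regular nilpotent has finitely many zeros. Hausel and Rychlewicz \cite[Theorem 1.2]{HR} proved that the zero scheme of the total vector field over the Kostant section is $\Spec H^*_H(X;\C)$. In \cite[Chapter 1]{R1} Rychlewicz asks what should replace the zero scheme in elliptic cohomology. We show that their theorem is the additive, characteristic zero case of an integral statement about complex cobordism. The elliptic version is another special case.

Projective space suggests what to expect. Let $E$ be an even periodic cohomology theory with formal group $\GG$. Then $\Spf E^0(B\GL_n)$ parametrises the divisors $D\subset\GG$ of degree $n$, and $\Spf E^0_{\GL_n}(\PP^{n-1})$ is the universal divisor. The rank $n$ module $\OO(D)^\vee$ is a representation of the Cartier dual $\Gamma$ of $\GG$, and its invariant lines are the points of $D$. So the spectrum of $E^0_{\GL_n}(\PP^{n-1})$ is the fixed point scheme of $\Gamma$ on $\PP^{n-1}$. When $\GG$ is additive, the representation is given by a companion matrix, and this is the zero scheme of \cite{HR}. We isolate the property of $\Gamma$ that we need.

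\begin{definition}
A \emph{circle} over a ring $R$ is a commutative affine group scheme $\Gamma=\Spec\DD$, with $\DD$ a projective $R$-module, together with an element $y$ of the dual algebra $\DD^\vee$, called the \emph{coordinate}, whose action on the regular representation gives an exact sequence
\begin{equation}\label{circle}
0\longrightarrow R\longrightarrow\DD\xrightarrow{\ y\ }\DD\longrightarrow0.
\end{equation}
\end{definition}

The groups $\GG_a$ and $\GG_m$, elliptic curves and formal groups all give circles; see Example~\ref{excircle}.

Fix a subring $k\subset\C$, the main cases being $\Z$ and $\C$. Let $H$ be a split group over $k$ (Section~\ref{notation}), with Borel subgroup $B=U\rtimes T$ and Weyl group $W$. For $k=\C$ this is any connected linear algebraic group. We call $H$ \emph{positive} if some cocharacter of $T$ has only positive weights on the Lie algebra $\uu$ of $U$. Principally paired groups are positive \cite[Section 2.6.3]{HR}. A smooth projective $k$-scheme $X$ with an $H$-action is \emph{admissible} if $X^T$ is a finite disjoint union of copies of $\Spec k$. We write $\MU_T^*(X)$ for the homotopical equivariant complex cobordism of $X(\C)$.

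Let $\Gamma$ be a circle over a $k$-algebra $R$. A homomorphism $\phi\colon\Gamma\to H_R$ has a fixed point scheme $X^\phi\subset X_R$. It also has a derived fixed point scheme $X^{h\phi}$, whose complex of global functions we denote by $\OO(X^{h\phi})$. If $\phi$ takes values in $B$, then its projection to $T$ makes $R$ an $\MU_T^*$-algebra (Lemma~\ref{classify}). This is our main result.

\begin{theorem}\label{main}
Let $X$ be an admissible $B$-scheme, $\Gamma$ a circle over a $k$-algebra $R$, and $\phi\colon\Gamma\to B_R$ any homomorphism.
\begin{enumerate}
\item If $X^\phi\to\Spec R$ has finite fibres, then
\[X^\phi\cong\Spec\bigl(\MU_T^*(X)\otimes_{\MU_T^*}R\bigr).\]
\item Suppose that $B$ is positive or that $R$ is a $\Q$-algebra. Then, with no condition on the fibres, $\OO(X^{h\phi})$ is concentrated in degree zero, and as $R$-algebras
\[\OO(X^{h\phi})\cong\MU_T^*(X)\otimes_{\MU_T^*}R.\]
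\end{enumerate}
The isomorphisms are natural in $X$ and $R$.
\end{theorem}

If $R$ is the even coefficient ring of a complex oriented $T$-equivariant theory, the tensor product is the even cohomology of $X$ in that theory. The condition in (1) is necessary, since $X^\phi$ is proper over $R$. For flag varieties, smooth Schubert varieties and Bott--Samelson varieties over $\Z$, it can be met Zariski-locally on $\Spec\MU_T^*$, with no prime inverted (Proposition~\ref{flags}).

For a general group $H$ we descend from $B$ in Theorem~\ref{descent}. Its additive case over $\C$ contains the theorem of Hausel and Rychlewicz, as well as its extension to spherical varieties in \cite[Theorem 2.7]{R2}; see Corollary~\ref{ordinary}. In other theories the Kostant section has to be constructed first.

Let $E$ be an even $2$-periodic homotopy commutative ring spectrum such that $E^0$ is a $k$-algebra, and let $E_H$ be the Borel equivariant theory. Assume that no $j$-series $[j](y)$ with $j\ge1$ is a zero divisor in $E^0[[y]]$. This holds if $E^0$ is torsion-free, and for the Morava $K$-theories at odd primes. By a \emph{Kostant section} for $E$ we mean a homomorphism $\phi$ from a circle to $H$, over $E^0(BH)$, such that $(H/B)^\phi\cong\Spec E^0(BT)$ over $E^0(BH)$ and over $\MU_T^*$. The classical Kostant section has the corresponding property.

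A \emph{principal pair} consists of $e\in\uu$ and a cocharacter $\lambda$ of $T$ such that $\Ad_{\lambda(t)}e=t^2e$ and $e$ has finitely many zeros on each geometric fibre of $H/B$. Such pairs always exist, and we fix one. An admissible $X$ is \emph{regular} if $e$ has finitely many zeros on each of its geometric fibres.

\begin{theorem}\label{mainkos}
Assume that $H$ is positive or that $k=\C$. A Kostant section for $E$ exists if and only if $E^0(BT)\to E^0(H/B)$ is surjective. For every Kostant section $\phi$ and every admissible $X$ we have $\OO(X^{h\phi})\cong E_H^0(X)$. The section can be chosen so that, for every regular $X$,
\[X^\phi\cong\Spec E_H^0(X)\qquad\text{over }\Spec E^0(BH).\]
\end{theorem}

The surjectivity holds whenever the torsion index of $H$ is invertible in $E^0$ \cite{De}. So it holds for integral periodic cobordism when $H$ is solvable, $\GL_n$, $\SL_n$ or $\Symp_{2n}$. It also holds for $K$-theory when $H$ is simply connected semisimple \cite{St}.

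Finally let $k=\C$, let $\Sigma$ be an elliptic curve, and put $\Sigma_T=\Hom(T^*,\Pic^0\Sigma)$. Grojnowski \cite{Gr} defined equivariant elliptic cohomology as a sheaf of algebras $\Ell_T(X)$ on $\Sigma_T$. Its $W$-invariants form the sheaf $\Ell_H(X)$ on $\Sigma_T/W$. Let $\MM$ be the stack of regular semistable $H$-bundles of degree zero on $\Sigma$, and $\MM'\to\MM$ the finite cover of degree zero $B$-reductions. Let $\pi\colon\ZZ\to\MM$ be the derived scheme of degree zero sections of the associated bundle with fibre $X$. It is the elliptic zero scheme.

\begin{theorem}\label{mainell}
Let $H$ be positive and $X$ admissible. Then $R\pi_*\OO_\ZZ$ is a locally free sheaf of algebras. Its pullback to $\MM'$ is the pullback of $\Ell_T(X)$, and its direct image on $\Sigma_T/W$ is $\Ell_H(X)$. If $\pi$ has finite fibres, as it does for partial flag varieties, then
\[\ZZ\times_\MM\MM'\cong\bigl(\Spec\Ell_T(X)\bigr)\times_{\Sigma_T}\MM'.\]
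\end{theorem}

The theorem of \cite{HR} builds on work of Carrell--Lieberman, Akyildiz--Carrell and Brion--Carrell \cite{CL,AC,BC}. Versions in $K$-theory were proved by Rychlewicz \cite{R2} for GKM spaces and by L\"owit \cite{Lo} for certain perfect schemes. Maps out of the classifying stack of the dual of a formal group were introduced by Moulinos, Robalo and To\"en \cite{MRT}; see also \cite{SST}. Devalapurkar \cite{Dev} uses homomorphisms from such duals to a reductive group in place of the Lie algebra, and studies additive, multiplicative and elliptic Kostant slices. The elliptic slice goes back to \cite{FM}. Circles are dual to the formal multicurve groups of Strickland \cite{Str}; compare \cite{Ca}. In characteristic zero, derived loop spaces are related to equivariant $K$-theory in \cite{HLP} and to equivariant elliptic cohomology in \cite{ST,BK}, and the derived part of Theorem~\ref{mainell} is close to these works. To our knowledge, what is new is the integral comparison with cobordism, the resulting description of the spectrum as an ordinary fixed point scheme, and the criterion for Kostant sections.

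From \cite{BC,HR} we take the idea of comparing the two rings at the torus-fixed points by means of Chern classes. In our setting Chern classes do not generate, as $H^*(G_2/B;\Z)$ already shows. But both rings are projective modules over a universal base, so they are determined in codimension one, as in the Chang--Skjelbred lemma \cite{CS}. In codimension one we are in characteristic zero and only meet topologically cyclic subgroups of $T$. There the Chern classes do generate.

Section~\ref{secgen} treats circles, cobordism and fixed point schemes. Theorem~\ref{main} is proved in Section~\ref{secsolv}, Theorem~\ref{mainkos} in Section~\ref{secred} and Theorem~\ref{mainell} in Section~\ref{secell}.

\section{Generalities}\label{secgen}

\subsection{Notation}\label{notation}
A \emph{split group} over $k$ is a smooth closed subgroup $H=N\rtimes L$ of some $\GL_d$ of the following form. The group $L$ is split reductive, with maximal torus $T$ and Borel subgroup $B_L$, and $B=N\rtimes B_L=U\rtimes T$. There is a chain $U=U_0\supset\dots\supset U_m=1$ of smooth normal subgroups of $B$ such that $U_{i-1}/U_i\cong\GG_a$, with $B$ acting through a character $\alpha_i$ of $T$. We write $T^*$ for the character group, additively, and use Gothic letters for Lie algebras.

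We treat each component of $X$ separately, so that $X$ has a relative dimension $n$. We regard $X^T$ as a finite set, and $\Fun(X^T,R)$ is the ring of $R$-valued functions on it. Topological theories are taken with respect to maximal compact subgroups. Gradings are ignored unless we say otherwise.

\subsection{Circles}

\begin{example}\label{excircle}
Let $\GG$ be a one-dimensional smooth commutative group scheme or formal group over $R$. Take a countable family of effective divisors $D\subset\GG$, finite and locally free over $R$, which contains the zero section and is closed under sums, inversion and convolution. Then $\DD=\varinjlim\OO(D)^\vee$ is a Hopf algebra, projective over $R$. Its comodules are the unions of $\OO(D)$-modules. Let $y\in\varprojlim\OO(D)$ generate the ideal of the zero section. Dualising
\[0\longrightarrow\OO(D)\xrightarrow{\ y\ }\OO(D+[0])\longrightarrow R\longrightarrow0\]
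shows that $\Gamma=\Spec\DD$ is a circle.

Let $\GG=\GG_a$ and $\xi\in\he_R$, and include in the family the divisor of the characteristic polynomial of $\xi$ on $R^d$. Letting $y$ act by $\xi$ defines $\phi\colon\Gamma\to\GL_d$. The pullback of a function $h$ is the functional $y^j\mapsto(\xi^jh)(1)$. Hence $\phi$ factors through a closed subgroup scheme if and only if $\xi$ lies in its Lie algebra. So $\phi$ takes values in $H$. Applying the same remark to stabilisers, we see that $X^\phi$ is the zero scheme of the vector field of $\xi$. Similarly, for $\GG=\GG_m$ and $g\in H(R)$, letting $1+y$ act by $g$ gives $X^\phi=X^g$.
\end{example}

\begin{lemma}\label{cohom}
The cohomology of a circle $\Gamma$ with values in a representation $V$ is computed by the complex $V\xrightarrow{y}V$ in degrees $0,1$. The map $z\mapsto y(z)$ identifies the $1$-cocycles $z\in V\otimes\DD$ with $V$.
\end{lemma}

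\begin{proof}
The image of $y$ under the antipode is again a coordinate. Tensoring its sequence \eqref{circle} with $V$ resolves $V$ by induced representations, and the complex of invariants is $V\xrightarrow{y}V$. A cocycle $z$ defines an extension $V\oplus R$ in which $y(0,1)=(y(z),0)$. Thus $z\mapsto y(z)$ induces the isomorphism $H^1(\Gamma,V)\cong V/yV$. It sends the coboundary of $v$ to $yv$, and $V^\Gamma=\ker y$, so it is bijective.
\end{proof}

\begin{lemma}\label{lifts}
The lifts of a homomorphism $\varphi\colon\Gamma\to T_R$ to $B$ form an iterated $\GG_a$-torsor over $\Spec R$. In particular, they are represented by $\mathbb A^m_R$.
\end{lemma}

\begin{proof}
Since $\Gamma$ is affine, a homomorphism to $B/U_{i-1}$ lifts to $B/U_i$ as a map of schemes. The obstruction to lifting it as a homomorphism lies in $H^2(\Gamma,\alpha_i)=0$. The lifts form a torsor under the cocycles, which Lemma~\ref{cohom} identifies with $R$. All this commutes with base change.
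\end{proof}

\subsection{Background results on equivariant cobordism}
Let $K$ be a compact abelian Lie group, and let $c_\chi\in\MU_K^*$ be the Euler class of a character $\chi$. We use the following results.
\begin{enumerate}
\item[(M1)] $\MU_K^*$ is a free $\MU^*$-module on generators of even degree (L\"offler, Comeza\~na \cite{Co}).
\item[(M2)] If $\chi\colon K\to S^1$ is surjective, then $c_\chi$ is not a zero divisor and $\MU_K^*/(c_\chi)=\MU^*_{\ker\chi}$. This follows from (M1) and the Gysin sequence; see \cite[Section 1.1]{Ha}.
\item[(M3)] $\MU_K^*$ carries the universal $K$-equivariant formal group law \cite[Theorem A]{Ha}. Such a law over $R$ is a complete bicommutative topological Hopf algebra with a homomorphism from $K^*$ to its group of $R$-points and a chosen regular generator of the augmentation ideal. Its topology must be defined by the finite products of the ideals of these points.
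\item[(M4)] The $\MU_K$-cohomology of the classifying space of $K$-equivariant bundles of rank $j$ is the ring of symmetric elements in the cohomology of the classifying space of $j$ line bundles. A complex oriented $K$-equivariant theory receives a multiplicative map from $\MU_K$ \cite{CGK}.
\end{enumerate}

Given $\varphi\colon\Gamma\to T_R$, we regard each $\chi\in T^*$ as a group-like element of $\DD$, and define $y_\chi\in\DD^\vee$ by $y_\chi(h)=y(\chi^{-1}h)$. A \emph{monomial} is a finite product of such elements.

\begin{lemma}\label{classify}
The union $\bar\DD\subset\DD$ of the kernels of the monomials defines a quotient circle $\bar\Gamma$, dual to a $T$-equivariant formal group law. It is therefore classified by a map $\MU_T^*\to R$, with $c_\chi\mapsto y(\chi)$. Every lift of $\varphi$ to $B$ factors through $\bar\Gamma$.
\end{lemma}

\begin{proof}
By \eqref{circle}, $y_\chi$ is surjective on $\DD$ with kernel $R\chi$. So the kernel of $f=y_{\chi_1}\cdots y_{\chi_j}$ is a free direct summand of rank $j$, dual to $\DD^\vee/(f)$. It is a subcoalgebra, and as a representation it is filtered by $\chi_1,\dots,\chi_j$. Conversely, $f$ kills any representation with such a filtration. Applying this to tensor products and to the antipode shows that $\bar\DD$ is a Hopf subalgebra. It is free, it satisfies \eqref{circle}, and its dual $\varprojlim\DD^\vee/(f)$ satisfies the axioms in (M3). Finally, the torsors in Lemma~\ref{lifts} for $\Gamma$ and $\bar\Gamma$ have the same groups, so the schemes of lifts agree.
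\end{proof}

Suppose that every $c_\chi$ is zero or a unit in $R$, as happens over a field. By \eqref{circle}, $\Lambda=\{\chi:c_\chi=0\}$ is the group of characters trivial on $\Gamma$. Let $K\subset T$ be the subgroup scheme with $K^*=T^*/\Lambda$. Distinct elements of $K^*$ give disjoint sections of the equivariant formal group, so
\begin{equation}\label{jordan}
\bar\Gamma=K\times\Gamma_u .
\end{equation}
Here $\Gamma_u$ is dual to an ordinary formal group, and $\varphi$ is the projection to $K$.

\begin{lemma}\label{cells}
Let $X$ be admissible and $K\subset T(\C)$ a closed algebraic subgroup.
\begin{enumerate}
\item $\MU_T^*(X)$ is free of rank $|X^T|$. Its base change to $\MU_K^*$ is $\MU_K^*(X)$, and its base change to the coefficients of a complex oriented $T$-equivariant theory is the cohomology of $X$ in that theory.
\item $\MU_T^*(X)\to\MU_T^*(X^K)$ becomes bijective after inverting the $c_\chi$ with $\chi|_K$ non-trivial.
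\end{enumerate}
\end{lemma}

\begin{proof}
The Bia{\l}ynicki-Birula decomposition \cite{BB} filters $X(\C)$ with quotients the spheres $S^{V_x}$ of complex representations, one for each $x\in X^T$. By (M1) their Thom classes lift to a basis, and the five lemma gives (1). The induced filtration of $X^K$ has quotients $S^{V_x^K}$. So the restriction is triangular, with the Euler classes of the $V_x/V_x^K$ on the diagonal.
\end{proof}

\subsection{Fixed point schemes}
Let $\phi\colon\Gamma\to H_R$ be a homomorphism. For a simplicial $R$-algebra $A$, let $X^{h\phi}(A)$ be the space of $\Gamma$-equivariant maps $\Spec A\to X_R$, with trivial action on the source. On ordinary rings this is the fixed point functor $X^\phi$.

\begin{lemma}\label{fixed}
The functor $X^{h\phi}$ is a derived scheme with tangent complex $T_X\xrightarrow{y}T_X$ in degrees $0,1$. Locally it is the derived zero locus of $n$ functions on $X_R$. The complex $\OO(X^{h\phi})$ is perfect over $R$ and commutes with base change.

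If $X^\phi$ has finite fibres, then $X^{h\phi}=X^\phi$ is finite locally free over $R$. The equality $X^{h\phi}=X^\phi$ also holds if $R$ is a regular ring and $X^\phi$ has codimension $n$.
\end{lemma}

\begin{proof}
As $X$ is separated and $\DD$ is projective, $X^\phi$ is a closed subscheme of $X_R$. It is finitely presented because the functor commutes with filtered colimits. The space $X^{h\phi}(A)$ is the limit of the cosimplicial space $X(A\otimes\DD^{\otimes\bullet})$. Since $\DD$ is flat, it inherits from $X$ descent, nilcompleteness and compatibility with square-zero extensions. The lifts of a point $x$ to $A\oplus Q$ are computed by the cochains of $\Gamma$ in $x^*T_X\otimes Q$. Lemma~\ref{cohom} gives the tangent complex, and Lurie's criterion \cite[Theorem C.0.9]{TV} gives representability.

The closed immersion $X^{h\phi}\to X_R$ has cotangent complex $\Omega_X[1]$, so it is locally the derived zero locus of $n$ functions \cite[Section 2.3]{KR}. Its structure sheaf is locally a Koszul complex, hence perfect on $X_R$, and $X_R$ is smooth and projective over $R$. This gives the claims about $\OO(X^{h\phi})$. If the fibres are finite, the $n$ functions form a regular sequence on each fibre, and so they form a regular sequence with $R$-flat quotient. In the last case they form a regular sequence because $X_R$ is Cohen--Macaulay.
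\end{proof}

A map of derived schemes is an isomorphism if it is so on truncations and on cotangent complexes. In particular, when $\phi$ takes values in $B$, replacing $\Gamma$ by $\bar\Gamma$ does not change $X^{h\phi}$.

\section{Main theorem for solvable groups}\label{secsolv}

In this section $\phi$ takes values in $B$, its projection to $T$ is $\varphi$, and $\Gamma=\bar\Gamma$.

\subsection{The universal homomorphism}
By Lemmas~\ref{lifts} and~\ref{classify}, every $\phi$ is pulled back from a universal homomorphism over
\[\mathbf R=(\MU_T^*\otimes_\Z k)[u_1,\dots,u_m].\]
Let $S=\mathbf R[h^{-1}]$ for some $h\in\mathbf R$. For a line $\ell\subset T^*\otimes\Q$ put
\[S^\circ=S[c_\chi^{-1}:\chi\ne0],\qquad S_\ell=(S\otimes_k\C)[c_\chi^{-1}:\chi\notin\ell].\]
By (M1) and (M2), these rings and $S$ itself are subrings of $S^\circ\otimes_k\C$. The next lemma is what lets us prove an integral statement by computing in characteristic zero.

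\begin{lemma}\label{hartogs}
For every finite projective $S$-module $M$ we have
\[M=(M\otimes S^\circ)\cap\bigcap_\ell\,(M\otimes S_\ell).\]
\end{lemma}

\begin{proof}
We may assume that $M=S$. Let $0\neq\chi\in\ell$. By (M2), $S/(c_\chi)$ is a localisation of a polynomial ring over $\MU^*_{\ker\chi}\otimes k$. It is flat over $k$ by (M1), so it injects into its base change to $\C$. A character $\psi\notin\ell$ is surjective on $\ker\chi$, so $c_\psi$ is not a zero divisor in this base change, again by (M2). Hence $S/(c_\chi)\to S_\ell/(c_\chi)$ is injective.

Now let $a/(c_{\chi_1}\cdots c_{\chi_j})$ lie in every $S_\ell$, with $a\in S$. Taking $\ell=\Q\chi_1$ shows that $c_{\chi_1}$ divides $a$ in $S$. Cancel it and use induction on $j$.
\end{proof}

\subsection{Uniform diagonalisation}
The following plays the role of \cite[Section 3.2]{HR}. Let $C(T)=T\times U^T$ be the centraliser of $T$. It is the same in $B$ and in $H$.

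\begin{lemma}\label{diag}
Suppose that $c_\chi$ is a unit in $R$ for all $\chi\neq0$. Then there is $g\in B(R)$, unique up to $C(T)$, such that $g^{-1}\phi g$ takes values in $C(T)$. The map $x\mapsto gx$ does not depend on $g$ and is an isomorphism $X^T\times\Spec R\to X^\phi=X^{h\phi}$.
\end{lemma}

\begin{proof}
By \eqref{jordan}, $\Gamma=T\times\Gamma_u$, and $\phi|_T$ is a section of $B\to T$. Since $T$ has no higher cohomology, induction along the $U_i$ conjugates $\phi|_T$ to the inclusion. Then $\phi$ takes values in $C(T)$, because $\Gamma$ is commutative. Conversely, a lift with values in $C(T)$ restricts to the inclusion on $T$, as $\Hom(T,U^T)$ is trivial. This gives the uniqueness. It also shows that the fixed points of $g^{-1}\phi g$ lie in $X^T$. They are all of $X^T$, because $C(T)$ has connected fibres and so acts trivially on it.
\end{proof}

\subsection{Structure of the fixed point scheme over a field}
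In this subsection $R=\kappa$ is an algebraically closed field, $K$ is as in \eqref{jordan}, and $F=X_\kappa^K$. The scheme $F$ is smooth and projective, and $F^T=X^T$.

\begin{lemma}\label{hodge}
In any characteristic, $H^q(F,\Omega^p_F)=0$ for $p\ne q$.
\end{lemma}

\begin{proof}
Choose a cocharacter with fixed locus $F^T$ and filter $F$ by its attracting cells. Let $Y$ be the cell of $x$, with normal bundle $\mathcal N$ of rank $j$. The local cohomology $H^q_Y(\Omega_F^p)$ vanishes for $q\neq j$. For $q=j$ it has an exhaustive filtration with quotients
\[H^0\bigl(Y,\ \Omega_F^p\otimes\det\mathcal N\otimes(\Sym^i\mathcal N^\vee)^\vee\bigr),\qquad i\ge0.\]
The functions on $Y$ have weights $\le0$, and $\mathcal N_x$ is the negative part of $T_xF$. The weights of $\Lambda^pT_x^\vee F\otimes\det\mathcal N_x$ are therefore $\le0$, and zero occurs only if $p=j$. So for $p\neq q$ all weights of $H^q(F,\Omega_F^p)$ are negative. The inverse cocharacter shows that they are all positive.
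\end{proof}

\begin{lemma}\label{degen}
Suppose that $B$ is positive or that $\kappa$ has characteristic zero. There is a family of lifts $\phi_t$ of $\varphi$, for $t\in\mathbb A^1$, such that $\phi_0=\varphi$ and each $\phi_t$ with $t\ne0$ differs from $\phi$ by a conjugation and an automorphism of $\Gamma$.
\end{lemma}

\begin{proof}
If a cocharacter $\mu$ has positive weights on $\uu$, take $\phi_t=\mu(t)\phi\,\mu(t)^{-1}$. In characteristic zero we have $\Gamma=K\times\GG_a$. Conjugate $\phi|_K$ to the inclusion as in Lemma~\ref{diag}, and take $\phi_t(a,s)=\phi(a,ts)$.
\end{proof}

\begin{proposition}\label{vanish}
Under the assumptions of Lemma~\ref{degen}, $\OO(X^{h\phi})$ is concentrated in degree zero.
\end{proposition}

\begin{proof}
By Lemma~\ref{degen} and semicontinuity for perfect complexes, we may assume that $\phi=\varphi$. Then $Z=X^{h\varphi}$ has truncation $F$. Since $F$ is smooth, the $n$ local equations of $Z$ can be changed into a regular sequence followed by zeros. Hence $\pi_p\OO_Z=\Lambda^p\pi_1\OO_Z$, and $\pi_1\OO_Z$ is the first homology of the cotangent complex of $Z$ restricted to $F$. On $T_X|_F$ the operator $y$ vanishes on $T_F$ and is invertible on the other $K$-weight spaces. So $\pi_p\OO_Z=\Omega^p_F$. The group $H^q(F,\pi_p\OO_Z)$ contributes to $\OO(Z)$ in degree $q-p$, and Lemma~\ref{hodge} finishes the proof.
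\end{proof}

\subsection{Trace classes}
Let $R$ be a $\C$-algebra, $V$ a $B$-equivariant vector bundle on $X_\C$, and $f=y_{\chi_1}\cdots y_{\chi_j}$ a monomial. The group $\Gamma$ acts on the restriction of $V$ to $X^{h\phi}$. The trace of this action is an element of $H^0\OO(X^{h\phi})\otimes\DD$, and pairing it with $f$ gives
\[\tr^\alg_f(V)\in H^0\OO(X^{h\phi}).\]
For an equivariant line bundle $\mathcal L$ put $f(\mathcal L)=\prod_ic_1(\mathcal L\otimes\chi_i^{-1})$. By (M4), the sum of $f(\mathcal L)$ over the line bundles in a splitting of $V$ defines a class
\[\tr_f^\tp(V)\in\MU_T^*(X).\]
Its restriction to $x\in X^T$ is
\begin{equation}\label{value}
\sum_{\psi}\ \prod_i c_{\psi-\chi_i},
\end{equation}
where $\psi$ runs over the weights of $V_x$. In the situation of Lemma~\ref{diag}, \eqref{value} is also the value of $\tr_f^\alg(V)$ at $gx$. Indeed, $C(T)$ acts on $V_x$ by triangular matrices with diagonal entries $\psi$.

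\begin{proposition}\label{span}
Let $\kappa\supset\C$ be algebraically closed, and suppose that $\Lambda$ has rank at most one. Then the classes $\tr_f^\tp(V)$ span $\MU_T^*(X)\otimes\kappa$, and the classes $\tr_f^\alg(V)$ span $\OO(X^{h\phi})$.
\end{proposition}

\begin{proof}
Now $K$ and $F$ are defined over $\C$. Write $V|_F=\bigoplus_{\psi\in K^*}\psi\otimes V_\psi$, where $K$ acts trivially on each $V_\psi$.

\emph{Step 1: the classes $\ch_j(V_\psi)$ span $H^*(F;\C)$.} By the assumption on $\Lambda$, the group $K$ is the product of a torus and a cyclic group. So some $a\in K(\C)$ generates a dense subgroup. For a $T$-equivariant bundle on $F$ put $\ch^a=\sum_\psi\psi(a)\ch(V_\psi)$. This is a ring homomorphism $K_T(F)\to H^*(F;\C)$ on algebraic $K$-theory. Its image spans, as one sees from the structure sheaves of the closures of the cells. Let $i\colon F\to X$ be the inclusion, with normal bundle $\mathcal N$. Then $i^*i_*$ is multiplication by $\lambda_{-1}(\mathcal N^\vee)$. The image of this class under $\ch^a$ is a unit, because $a$ has no eigenvalue $1$ on $\mathcal N$. So $\ch^a(i^*K_T(X))$ spans. Finally, $K_T(X)=K_B(X)$ is generated by $B$-equivariant bundles \cite{Th}.

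\emph{Step 2: topology.} By (M2) the map $\MU_T^*\to\kappa$ factors through $\MU_K^*$. The group $K$ acts trivially on $F$, which has only even cells. So Lemma~\ref{cells} and the logarithm of the formal group give
\[\MU_T^*(X)\otimes\kappa\cong\MU_K^*(F)\otimes_{\MU_K^*}\kappa\cong\MU^*(F)\otimes_{\MU^*}\kappa\cong H^*(F;\kappa).\]
By \eqref{jordan}, $\DD^\vee=\prod_{\psi\in K^*}\kappa[[z]]$, where $z$ is the logarithmic coordinate. If $f=(f_\psi)$, then $\tr_f^\tp(V)$ maps to $\sum_\psi\sum_\zeta f_\psi(\zeta)$, where $\zeta$ runs over the Chern roots of $V_\psi$. The monomials span a dense subspace of $\DD^\vee$, and only finitely many Taylor coefficients of $f$ occur in this sum. So the span of the trace classes contains every $\ch_j(V_\psi)$.

\emph{Step 3: functions.} The monomials separate the elements of $\DD$. Hence the span of the $\tr_f^\alg(V)$ does not change if we allow all $f\in\DD^\vee$, and it is respected by conjugations and by automorphisms of $\Gamma$. By Proposition~\ref{vanish}, the spaces $\OO(X^{h\phi_t})$ form a vector bundle on $\mathbb A^1$, and spanning a fibre is an open condition. So we may assume that $\phi=\varphi$.

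In that case $X^{h\varphi}$ is the derived fixed point scheme of the trivial action of $\GG_a$ on $F$. This is the shifted tangent bundle $T[-1]F$ \cite{BN1}, with ring of functions $\bigoplus_pH^p(F,\Omega^p_F)=H^*(F;\kappa)$. The generator $z$ of the Lie algebra of $\GG_a$ acts on the pullback of $V_\psi$ by its Atiyah class, up to sign. Indeed, restricting the equivariant structure to the first-order neighbourhood of $0\in\GG_a$ identifies the scheme with the derived zero locus $F\times_{TF}F$ of the zero vector field. The action of $z$ is then the image of the tautological section of $T_F[-1]$ under the connecting map of the Atiyah sequence. Taking for $f$ the element $z^j$ in the factor $\psi$, we obtain a non-zero multiple of $\ch_j(V_\psi)$.
\end{proof}

\subsection{Proof of the isomorphism}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider the universal $\phi$ over $\mathbf R$. Let $\Omega\subset\Spec\mathbf R$ be the open set on which the perfect complex $\OO(X^{h\phi})$ is a vector bundle in degree zero. By Lemma~\ref{fixed}, it contains the points where the fibre of $X^\phi$ is finite. By Proposition~\ref{vanish}, it contains the points of characteristic zero, and it is everything if $B$ is positive. So in both parts of the theorem the classifying map $\Spec R\to\Spec\mathbf R$ factors through $\Omega$. It suffices to construct the isomorphism over $\Omega$.

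Let $\Spec S\subset\Omega$ be a basic open set. Put
\[M^\alg=\OO(X^{h\phi})\otimes_{\mathbf R} S,\qquad M^\tp=\MU_T^*(X)\otimes_{\MU_T^*} S.\]
Both are finite projective $S$-modules. By Lemmas~\ref{diag} and~\ref{cells}, both become $\Fun(X^T,S^\circ)$ over $S^\circ$, so both are subrings of this ring.

At every point of $\Spec S_\ell$ we have $\Lambda\subset\ell$. By Proposition~\ref{span} and Nakayama's lemma, $M^\alg\otimes S_\ell$ and $M^\tp\otimes S_\ell$ are spanned by their trace classes. By \eqref{value} these are the same functions on $X^T$. So the two modules coincide for every $\ell$, and Lemma~\ref{hartogs} gives $M^\alg=M^\tp$.

These equalities glue to an isomorphism of algebras $\rho$ over $\Omega$. It is natural in $X$, since restriction to $X^T$ is. Base change gives (2), and together with Lemma~\ref{fixed} it gives (1).
\end{proof}

\begin{remark}\label{compat}
By construction, $\rho$ is compatible with Lemma~\ref{diag}: where the Euler classes are units, $\rho(a)(gx)=a|_x$. If $\mathcal L$ is a $B$-equivariant line bundle on $X$, then $\rho(c_1(\mathcal L))$ is the function by which $y$ acts on $\mathcal L$, because this is true in $\Fun(X^T,S^\circ)$.
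\end{remark}

\subsection{Regular homomorphisms and examples}
We call $\phi\colon\Gamma\to H_R$ \emph{regular} if $(H/B)^\phi\to\Spec R$ is surjective with finite fibres.

The sum $e$ of the simple root vectors of $L$ and the sum $\lambda$ of its positive coroots form a principal pair. Indeed, suppose that $e$ vanishes at $u\dot wB_L$, with $u$ in the unipotent radical of $B_L$. All simple root components of $\Ad_{u^{-1}}e$ are non-zero, so $w^{-1}$ keeps the simple roots positive, and $w=1$.

\begin{lemma}\label{pair}
Let $(e,\lambda)$ be a principal pair, and let $\Gamma_0$ be dual to a formal group law over a $k$-algebra $R_0$. There is a regular homomorphism $\phi_0\colon\Gamma_0\to U$ such that $X^{\phi_0}$ has finite fibres for every regular $X$.
\end{lemma}

\begin{proof}
If the group law is $\Phi$, consider the law $t^{-2}\Phi(t^2x,t^2y)$ over $R_0[t]$, with dual $\widetilde\Gamma$. At $t=0$ it is additive, and there $e$ defines a point of $\Hom(\widetilde\Gamma,U)$ by Example~\ref{excircle}. Let $s\in\GG_m$ act on $\Hom(\widetilde\Gamma,U)$ by $(t,y)\mapsto(st,s^{-2}y)$, followed by conjugation by $\lambda(s)$. This action fixes the point $e$.

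By Lemma~\ref{lifts}, $\Hom(\widetilde\Gamma,U)$ is an iterated equivariant torsor under line bundles. An invariant section of such a torsor over $t=0$ extends to an invariant section over $R_0[t]$, by lifting an element of degree zero in a graded module. So $e$ extends to an invariant section $\tilde\phi$. For regular $X$, the set of points of $\Spec R_0[t]$ where $X^{\tilde\phi}$ has an infinite fibre is closed and $\GG_m$-stable, and it misses $t=0$. Hence it is empty. Now set $t=1$.
\end{proof}

\begin{proposition}\label{flags}
Let $H=G$ be split reductive over $\Z$. Every $\varphi\colon\Gamma\to T_R$ has a regular lift $\phi\colon\Gamma\to B_R$ Zariski-locally on $\Spec R$. For every regular lift, $X^\phi$ has finite fibres when $X$ is a partial flag variety, a Schubert variety smooth over $\Z$, or a Bott--Samelson variety. For these $X$, therefore, $\Spec\MU_T^*(X)$ is a fixed point scheme Zariski-locally on $\Spec\MU_T^*$.
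\end{proposition}

\begin{proof}
Lifts form an affine space and regularity is an open condition, so it suffices to find a regular lift over a field. There $\Gamma=K\times\Gamma_u$. The connected centraliser $G_K$ of $K$ is split reductive, and $(G/B)^K$ is a finite union of copies of its flag variety. Lemma~\ref{pair} for $G_K$ gives $\phi_0\colon\Gamma_u\to U\cap G_K$, and $\phi(a,s)=a\phi_0(s)$ is regular.

Every Bruhat cell of $G/P$ is $B$-isomorphic to a Bruhat cell of $G/B$. So the fibres are finite for $G/P$ and its Schubert varieties. A Bott--Samelson variety embeds equivariantly in a power of $G/B$.
\end{proof}

\begin{example}
For $\GL_n$ there is a global regular lift. Let $\chi_1,\dots,\chi_n$ be the standard characters and $f=y_{\chi_1}\cdots y_{\chi_n}$. Then $\ker f\subset\DD$ is a representation of rank $n$ filtered by the $\chi_i$. Over a field it is dual to the Artinian principal ideal ring $\DD^\vee/(f)$, so it has finitely many invariant subspaces. Thus $\Spec\MU_T^*(\GL_n/P)$ is a fixed point scheme in $\Spec\MU_T^*\times\GL_n/P$.
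\end{example}

\begin{remark}
Outside Borel theories, regularity of $X$ does not guarantee finite fibres. The Borel subgroup of $\SL_2(\C)$ acts regularly on $\PP(\Sym^4\C^2)$, but every element with diagonal $(i,-i)$ fixes a plane. In $K$-theory this action is therefore covered only by part (2) of Theorem~\ref{main}.

We do not know whether positivity can be dropped from part (2) when $R$ is not a $\Q$-algebra. Nor do we know whether the lift in Proposition~\ref{flags} can be chosen globally for every $G$.
\end{remark}

\section{Reductive and arbitrary split groups}\label{secred}

\subsection{Descent from the Borel subgroup}
Let $\Gamma$ be a circle over a $k$-algebra $A$, and let $\phi\colon\Gamma\to H_A$ be regular. By Lemma~\ref{fixed}, $(H/B)^\phi=\Spec A'$ with $A'$ finite projective and faithfully flat over $A$. Locally on $\Spec A'$ the tautological point of $H/B$ has the form $gB$, and $g^{-1}\phi g$ takes values in $B$. Its projection $\varphi$ to $T$ does not depend on $g$. Thus $A'$ is an $\MU_T^*$-algebra.

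\begin{theorem}\label{descent}
Suppose that no $c_\chi$ with $\chi\ne0$ is a zero divisor in $A'$. Then $W$ acts on $A'$, compatibly with its action on $\MU_T^*$, and $A=(A')^W$. Let $X$ be admissible. Assume that $X^\phi$ has finite fibres, or that $H$ is positive, or that $A$ is a $\Q$-algebra. Then
\[\OO(X^{h\phi})\cong\bigl(\MU_T^*(X)\otimes_{\MU_T^*}A'\bigr)^W .\]
This is a finite projective $A$-algebra, and it is reduced if $A$ is.
\end{theorem}

\begin{proof}
The norms of the $c_\chi$ with $\chi\ne0$ are not zero divisors in $A$. Inverting them gives rings $A^\circ\supset A$ and $A'^\circ\supset A'$. Over $A'^\circ$, Lemma~\ref{diag} lets us write the tautological point locally as $b=gB$ with $g^{-1}\phi g$ in $C(T)$. Put $\sigma(b,x)=gx$ for $x\in X^T$. This identifies the base change of $X^{h\phi}$ to $A'^\circ$ with $\Spec A'^\circ\times X^T$.

For $X=H/B$ write $bw=\sigma(b,w)$. The element $g\dot w$ also conjugates $\phi$ into $C(T)$, so
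\begin{equation}\label{weyl}
\sigma(bw,x)=\sigma(b,wx),\qquad\varphi_{bw}=w^{-1}\varphi_b.
\end{equation}
In particular, $\Spec A'^\circ$ is a $W$-torsor over $\Spec A^\circ$.

Put $M=\OO(X^{h\phi})$. Apply Theorem~\ref{main} and Remark~\ref{compat} locally on $\Spec A'$. They show that $M$ is a finite projective module, and that
\begin{equation}\label{lattice}
M\otimes_AA'=\MU_T^*(X)\otimes_{\MU_T^*} A'\quad\text{inside }\Fun(X^T,A'^\circ).
\end{equation}
Take $X=H/B$, so that $M=A'$. The action of $W$ on the first factor of $A'^\circ\otimes_{A^\circ}A'^\circ=\Fun(W,A'^\circ)$ is by right translations. These preserve the right side of \eqref{lattice}, since they come from the right action of $W$ on $H/T\simeq H/B$. By faithful flatness, $W$ preserves $A'\subset A'^\circ$. As $A'/A$ is projective over $A$, we get $(A')^W=A'\cap A^\circ=A$.

For general $X$ it follows that $M=(M\otimes_AA')^W$, with $W$ acting on the second factor. By \eqref{weyl}, this action sends a function $a(b,x)$ to $a(bw,w^{-1}x)$. This is the usual action on the right side of \eqref{lattice}. Finally, $M$ embeds in the \'etale $A^\circ$-algebra $M\otimes A^\circ$, which gives the reducedness.
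\end{proof}

\subsection{Ordinary cohomology}

\begin{corollary}\label{ordinary}
Let $H$ be a connected complex linear algebraic group. Let $\Ss\subset\he$ be an affine subspace which maps isomorphically onto a Kostant section of the Levi quotient, and let $\phi$ be the homomorphism over $\C[\Ss]$ given by Example~\ref{excircle}. For every smooth projective $H$-variety $X$ with $X^T$ finite,
\[\OO(X^{h\phi})\cong H_H^*(X;\C)\qquad\text{over }\C[\Ss]\cong H^*(BH;\C).\]
If the zero scheme $\ZZ_\Ss=X^\phi$ has dimension $\dim\Ss$, then $\C[\ZZ_\Ss]\cong H_H^*(X;\C)$ and $\OO_{\ZZ_\Ss}$ has no higher cohomology. If its fibres are finite, then it is reduced and isomorphic to $\Spec H_H^*(X;\C)$.
\end{corollary}

\begin{proof}
The scheme $(H/B)^\phi$ is the Grothendieck--Springer resolution over the Kostant section, which is $\ttt$ \cite[Section 1]{HR}. The map $\MU_T^*\to\C[\ttt]$ classifies the additive law with $c_\chi=d\chi$, so it is the orientation of ordinary equivariant cohomology. Apply Theorem~\ref{descent} and Lemma~\ref{fixed}, and use $H_H^*(X;\C)=H_T^*(X;\C)^W$.
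\end{proof}

For principally paired $H$, the last two assertions are \cite[Theorem 2.7]{R2} and \cite[Theorem 1.2]{HR}, whose hypotheses imply that $X^T$ is finite. Their gradings are recovered too. The $\C^\times$-action of \cite{HR} commutes with $\sigma$, fixes $X^T$ and has weight $-2$ on $\ttt$, so \eqref{lattice} is an equality of graded rings.

\subsection{Kostant sections}

\begin{proof}[Proof of Theorem~\ref{mainkos}]
Put $R_0=E^0$, and let $\Gamma_0$ be dual to the formal group of $E$. By Cartier duality, $\Hom(\Gamma_0,T)=\Spf E^0(BT)$. If $\phi_0\colon\Gamma_0\to U$ is regular, Theorem~\ref{main} gives $(H/B)^{\phi_0}=\Spec E^0(H/B)$. By Remark~\ref{compat}, the map
\begin{equation}\label{charmap}
(H/B)^{\phi_0}\longrightarrow\Hom(\Gamma_0,T),\qquad b\longmapsto\varphi_b,
\end{equation}
is dual to $E^0(BT)\to E^0(H/B)$.

Suppose that a Kostant section exists, and restrict it along $E^0(BH)\to R_0$. The origin of $\Spec E^0(BT)$ is then a fixed point at which $\varphi$ is trivial, so the restriction is locally conjugate to such a $\phi_0$. Its fixed point scheme on $H/B$ is closed in $\Spec E^0(BT)$. This proves that surjectivity is necessary. From now on we assume it.

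\emph{Step 1: a transversal slice.} Take $\phi_0$ from Lemma~\ref{pair}. Then $\Gamma_0$ acts on $\he$ and $y\bb\subset\uu$, so $y$ induces $\bar y\colon\he/\bb\to\he/\uu$. The tangent space of $(H/B)^{\phi_0}$ at the base point is $\bar y^{-1}(\bb/\uu)$, and the differential of \eqref{charmap} is the restriction of $\bar y$. Since \eqref{charmap} is a closed embedding, $\bar y$ is injective over every residue field. So there are a finite projective $R_0$-module $P$ and a map $P\to\he$ which together with $\bar y$ give an isomorphism
\begin{equation}\label{transversal}
P\oplus\he/\bb\xrightarrow{\ \sim\ }\he/\uu.
\end{equation}
Let $A$ be the completion of $\Sym P^\vee$ at its augmentation ideal $I$. By Lemma~\ref{cohom}, the map $P\to\he$ is a cocycle with values in $\he\otimes I/I^2$, so it deforms $\phi_0$ to a homomorphism to $H$ over $A/I^2$. As $H$ is smooth and $H^2(\Gamma_0,-)=0$, this extends compatibly to every $A/I^j$.

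The action of $y$ in these representations defines a matrix over $A$ which is nilpotent modulo $I$. Consider the monic polynomials in $A[y]$ whose lower coefficients are nilpotent modulo $I$. The formal group law converges on their divisors, so the construction of Example~\ref{excircle} applies to them. Let $\Gamma$ be the circle over $A$ given by the family that the characteristic polynomial of our matrix generates. It reduces to $\Gamma_0$ over each $A/I^j$, and the matrix defines $\phi\colon\Gamma\to\GL_d$. As $\DD$ is $I$-adically separated, $\phi$ takes values in $H$.

Every non-empty closed subset of $\Spec A$ meets $V(I)$. So $X^\phi$ has finite fibres for every regular $X$. In particular, $(H/B)^\phi=\Spec A'$ is finite locally free of rank $|W|$, and $\phi$ is regular.

\emph{Step 2: $A'=E^0(BT)$.} The ring $A'$ is $I$-adically complete, and $A'/IA'=E^0(H/B)$ has nilpotent augmentation ideal. So $A'$ is complete at its augmentation ideal. It suffices to show that $\Spf A'\to\Hom(\Gamma_0,T)$ is bijective on augmented $R_0$-algebras with nilpotent augmentation ideal. We use induction along surjections $R_2\to R_1$ whose kernel $Q$ is killed by the augmentation ideal.

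Let $(s,gB)$ be an $R_1$-point of $\Spf A'\subset\Spf A\times H/B$, with $g\equiv1$ over $R_0$, and let $\varphi'$ be a lift of its image to $R_2$. By Lemma~\ref{lifts}, $g^{-1}\phi_sg$ extends to a homomorphism $\psi$ to $B$ over $R_2$ lifting $\varphi'$. For arbitrary lifts $s',g'$, the homomorphism $g'^{-1}\phi_{s'}g'$ differs from $\psi$ by a cocycle, that is, by an element of $\he\otimes Q$. The pair $(s',g'B)$ is a fixed point over $\varphi'$ exactly when this element lies in $\uu\otimes Q$. The pairs $(s',g'B)$ form a torsor under $(P\oplus\he/\bb)\otimes Q$, which acts on the class in $(\he/\uu)\otimes Q$ through \eqref{transversal}. So exactly one pair works.

Thus $A'=E^0(BT)$. The equivariant formal group law of $\varphi$ is the formal group of $E$ with its tautological points, so $\MU_T^*\to A'$ is the orientation of $E$. In suitable coordinates $c_\chi$ is a $j$-series in one variable, so it is not a zero divisor for $\chi\neq0$. Theorem~\ref{descent} now gives
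\[A=E^0(BT)^W,\qquad\OO(X^{h\phi})\cong E_T^0(X)^W.\]
It gives the second isomorphism for any other Kostant section as well.

\emph{Step 3: $E_T^0(X)^W=E_H^0(X)$.} Lift a basis of $E^0(H/B)$ to $E^0(BT)$. By the Leray--Hirsch theorem, it is a basis of $E_T^0(Y)$ over $E_H^0(Y)$ for every $H$-space $Y$. Hence $E_T^0(X)$ is faithfully flat over $E_H^0(X)$, and its tensor square is $E_T^0(X\times H/B)$. So $E_H^0(X)$ is the equaliser of the two maps from $E_T^0(X)$ to this ring. Restriction to $X\times(H/B)^T=X\times W$ is injective by Lemma~\ref{cells}, and it turns the two maps into $a\mapsto(a)_w$ and $a\mapsto(wa)_w$. This proves the claim. For a point it says that $A=E^0(BH)$, so $\phi$ is a Kostant section.
\end{proof}

\section{Extension: Elliptic cohomology}\label{secell}

Let $k=\C$, let $H$ be positive, and let $X$ be admissible. For $a\in\Sigma_T$ let $K_a\subset T$ be the common kernel of the characters killed by $a$. Grojnowski's sheaf $\Ell_T(X)$ is the coherent subsheaf of $\Fun(X^T,\OO_{\Sigma_T})$ with completed stalks
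\begin{equation}\label{groj}
H_T^*(X^{K_a};\C)\otimes_{\C[\ttt]}\widehat\OO_a .
\end{equation}
Here $\widehat\OO_a$ is identified with the completion of $\C[\ttt]$ by translation and the exponential.

A $B$-bundle on $\Sigma$ has degree zero if all its associated line bundles do. The stack of these bundles is smooth over $\Sigma_T$. It is proper over the stack of $H$-bundles whose Levi quotient is semistable of degree zero \cite{BN2}. The stack $\MM$ is the open locus where the fibres are finite, and $\MM'$ is its preimage. Both are smooth of dimension zero, so $p\colon\MM'\to\MM$ is finite and flat. Let $\nu\colon\MM'\to\Sigma_T$ be the natural map. The degree of a section of an $X$-bundle is measured by a fixed equivariant embedding $X\subset\PP(V)$.

Let $R$ be a local ring with a map $\Spec R\to\Sigma_T$. Apply Example~\ref{excircle} to the sums of the sections of $\Pic^0\Sigma_R$ indexed by $T^*$. A coordinate exists because these divisors are semilocal. We obtain a circle $\Gamma$ with a homomorphism $\varphi\colon\Gamma\to T_R$. The Fourier--Mukai transform \cite{Mu} turns convolution into tensor product. It therefore sends representations of $\Gamma$ to the sheaves associated with a $\Gamma$-torsor $\mathcal Q$ on $\Sigma_R$.

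\begin{lemma}\label{fourier}
Every $B$-bundle on $\Sigma_R$ lying over the given point of $\Sigma_T$ is induced from $\mathcal Q$ by a lift $\phi$ of $\varphi$. The derived scheme of degree zero sections of its associated $X$-bundle is $X^{h\phi}$.
\end{lemma}

\begin{proof}
The derived direct image of the Poincar\'e bundle on $\Pic^0\Sigma$ is $\OO_0[-1]$. So the cohomology of the transform of a representation $V'$ is that of $V'\xrightarrow{y}V'$. For $V'=\DD$ this says that $\OO_{\mathcal Q}$ has cohomology $R$, in degree zero. The pullback
\begin{equation}\label{fm}
H^*(\Gamma,V')\longrightarrow H^*(\Sigma_R,\mathcal Q\times^\Gamma V')
\end{equation}
is therefore bijective for induced representations, and hence for all $V'$.

As $R$ is local, the associated $T$-bundle is induced by $\varphi$. Two lifts of a $B/U_{i-1}$-bundle to $B/U_i$ differ by a class in $H^1(\Sigma_R,\mathcal Q\times^\Gamma\alpha_i)$, which by \eqref{fm} comes from a cocycle of $\Gamma$. The first claim follows by induction on $i$, using Lemma~\ref{lifts}.

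A fixed point of $\phi$ defines a section of degree zero. The resulting map of derived schemes is an isomorphism on tangent complexes by \eqref{fm}, so it is \'etale. Over an algebraically closed field, Mukai's equivalence identifies the degree zero line subbundles of $\mathcal Q\times^\Gamma V$ with the $\Gamma$-stable lines in $V$. So the map is bijective on geometric points, and it is an isomorphism.
\end{proof}

\begin{lemma}\label{stalk}
For $R=\widehat\OO_a$, the subring $\MU_T^*(X)\otimes R$ of $\Fun(X^T,R)$ equals \eqref{groj}.
\end{lemma}

\begin{proof}
By Lemma~\ref{cells} we may replace $X$ by $F=X^{K_a}$. By Theorem~\ref{main}, the subring is then $\OO(F^{h\varphi})$. The action on $F$ factors through $T/K_a$, so we may replace $\Gamma$ by the quotient $\bar\Gamma$ for this torus. The sections indexed by $(T/K_a)^*$ pass through the origin over the closed point. Hence the logarithm of the elliptic curve identifies $\bar\Gamma$ with the additive circle with $c_\chi=d\chi$. The derived scheme $F^{h\varphi}$ does not depend on the coordinate. A second application of Theorem~\ref{main} shows that the subring is $H^*_{T/K_a}(F;\C)\otimes R$, which is \eqref{groj}.
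\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainell}]
Take a connected smooth chart $Y\to\MM'$. At its generic point the $B$-bundle has a unique reduction to $T$, since all $\alpha_i$ are non-zero. This identifies its degree zero sections with $X^T$, as in Lemma~\ref{diag}. Apply Lemma~\ref{fourier}, Theorem~\ref{main} and Lemma~\ref{stalk} to the local rings of the closed points of $Y$. They show that $p^*R\pi_*\OO_\ZZ$ is locally free on $Y$, and that it equals $\nu^*\Ell_T(X)$ inside $\Fun(X^T,\C(Y))$. These equalities are compatible with changes of chart. This proves the claim about $\MM'$, and with Lemma~\ref{fixed} the claim about finite fibres. For partial flag varieties the fibres are finite by Proposition~\ref{flags}.

We now have the equality \eqref{lattice} over every affine chart of $\MM$, for $X$ and for $H/B$, with $\Ell_T$ in place of $\MU_T^*$. The relations \eqref{weyl} hold at the generic points, where $W$ acts by changing the reduction to $T$. The rest of the proof of Theorem~\ref{descent} uses only these facts and the right action of $W$ on $H/T$. It shows that $W$ acts on $\MM'$ over $\MM$, that $\nu$ is equivariant, and that
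\[(p_*\OO_{\MM'})^W=\OO_\MM,\qquad R\pi_*\OO_\ZZ=\bigl(p_*\nu^*\Ell_T(X)\bigr)^W.\]
In particular, $\nu$ descends to a map $\MM\to\Sigma_T/W$.

The map $\nu$ is smooth, and it is surjective by Proposition~\ref{flags} applied to $L$. Its generic fibre is the classifying stack of $T$. Hence $\nu_*\OO_{\MM'}=\OO_{\Sigma_T}$. By the projection formula, the direct image of $R\pi_*\OO_\ZZ$ on $\Sigma_T/W$ is $\Ell_T(X)^W=\Ell_H(X)$.
\end{proof}

\end{document}
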